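\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\bigskip\begin{center}\large\textbf{#1}\end{center}\medskip}
\newcommand{\subsect}[1]{\begin{center}\textbf{#1}\end{center}}
\newenvironment{pf}{\noindent{\tt Proof.}}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Barabanov norms of planar switching systems:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
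\maketitle

\begin{abstract}
Protasov and Musaeva described the Barabanov norms of an arbitrary irreducible compact set of $2\times2$ matrices. Without real dominance the norm is unique and $C^1$, and its sphere is a periodic trajectory. With real dominance the norms form an explicit family, and every norm can occur. We give a short proof based on two facts: an extremal trajectory can neither stop nor turn back before it meets the kernel of a singular matrix, and outside the ellipsoidal case the system contracts area. Two details in the formulation of the classification are also corrected.

\medskip
\noindent\textbf{Key words:} {\em linear switching system, Barabanov norm, extremal trajectory, polar coordinates, dominant matrix}

\smallskip
\noindent\textbf{AMS 2020 subject classification:} {\em 93D20, 52A10, 15A60}
\end{abstract}

\sect{1. Introduction}

A Barabanov norm measures the fastest growth of a switching system and singles out the trajectories that achieve it. Such norms are rarely known explicitly. The plane is an exception: Protasov and Musaeva~\cite{PM} found all of them for every irreducible compact control set. The purpose of this paper is a simpler proof of their result.
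\medskip

\textbf{Switching systems and their norms.}
Let $\cA$ be a compact set of real $2\times2$ matrices which is {\em irreducible}, i.e., has no common invariant line, and let $\cC={\rm co}(\cA)$. A {\em trajectory} is a solution of
$$
\dot\bx(t)=A(t)\bx(t),\qquad t\ge0,
$$
with a measurable {\em switching law} $A(t)\in\cC$. The Lyapunov exponent~$\sigma$ is the infimum of the numbers~$s$ such that all trajectories are $O(e^{st})$. Replacing $\cA$ by $\cA-\sigma I$, we assume throughout that $\sigma=0$. As in~\cite{PM}, the matrix $\sigma I$ is excluded from the control set, so $0\notin\cA$.

A norm $f$ is {\em Barabanov} if it does not increase along any trajectory and every point is the start of an {\em extremal} trajectory, along which $f$ is constant. A nonzero matrix of~$\cC$ is {\em dominant} if it has an eigenvalue on the imaginary axis. The dominance is {\em real} if the matrix is singular, and {\em complex} if its eigenvalues are $\pm i\omega\ne0$.

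We use two classical facts.
\begin{itemize}
\item[(B)] An irreducible compact set has at least one Barabanov norm~\cite{B}.
\item[(C)] The trajectories starting at a given point form a compact set in the topology of uniform convergence on bounded intervals, and those with piecewise constant switching laws are dense in it; see~\cite[Chapter~2]{AC}.
\end{itemize}

\textbf{The planar case.}
Stability of planar systems was studied by Filippov~\cite{F} and, for pairs of matrices, in~\cite{BBM}. Chitour, Gaye and Mason~\cite{CGM} gave sufficient conditions for the uniqueness and differentiability of Barabanov norms, and examples of non-uniqueness. Musaeva~\cite{Mu} constructed the norms for finite control sets. To our knowledge, \cite{PM} contains the only earlier classification for general compact sets.
\medskip

\textbf{The main result.}
We prove the following theorem of~\cite{PM}. Uniqueness is always meant up to a positive factor, and $S$ denotes the unit sphere.
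\smallskip

1) Without real dominance, the Barabanov norm is unique and $C^1$ away from the origin, and $S$ is a periodic leading trajectory (Theorem~\ref{th.periodic}).
\smallskip

2) With complex dominance, the norm is unique and quadratic, and $S$ is a trajectory of the complex dominant matrix (Proposition~\ref{p.complex}).
\smallskip

3) In the remaining case of real dominance, the Barabanov norms correspond bijectively to sequences of numbers taken from explicit intervals and having a prescribed sum (Theorem~\ref{th.class}). There is either one norm or infinitely many (Corollary~\ref{c.unique}). Every norm is Barabanov for some system with real dominance (Theorem~\ref{th.all}).
\medskip

\textbf{Novelty.}
The proof in~\cite{PM} analyses $S$ through its tangent rays. It counts and excludes switching points, divides $S$ into arcs of four types, treats pencils of singular matrices by a separate computation relying on~\cite{Mu}, and finally glues the arcs. Here one lemma, which follows a single extremal trajectory, describes $S$ away from the kernels in both cases 1) and~3). For the converse we do not glue anything. Contraction of area turns any Lyapunov function, convex or not, into a Barabanov norm with the same values on the kernels. Convexity and invariance, which would have to be checked for a glued curve, are then automatic.

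The tools have known origins. The leading directions, the function~$g$ below and the projections of Section~4 come from~\cite{PM}. Extremal ratios of radial to angular velocity go back to~\cite{F}. It is a familiar argument that a planar extremal trajectory either goes round or yields an equilibrium; see the introduction of~\cite{BM}. Our use of the incoming velocity follows~\cite[Section~2]{CGM}. Proposition~\ref{p.extend} is Barabanov's limit construction~\cite{B} applied to a non-convex function. Limit matrices are studied in~\cite{W}, and those of rank one are used in~\cite{Mo1,Mo2}. Parametrizing solutions by their values on a distinguished set is modelled on weak KAM theory~\cite{FS}.
\medskip

\textbf{Notation.}
Put $\bu=\bu(\theta)=(\cos\theta,\sin\theta)^T$ and $\bv=\bu'(\theta)$, and write
$$
A\bu\ =\ p_A(\theta)\,\bu+q_A(\theta)\,\bv .
$$
For $\bx=r\bu(\theta)$, the equation $\dot\bx=A\bx$ becomes $\dot r=p_Ar$, $\dot\theta=q_A$. A continuous $\pi$-periodic function~$g$ is called the {\em profile} of the function
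$$
F\bigl(r\bu(\theta)\bigr)\ =\ r\,e^{-g(\theta)},\qquad r\ge0 .
$$
We call $F$ a {\em Lyapunov function} if it does not increase along any trajectory. It need not be convex. If $F$ is a norm, then $g$ is Lipschitz and has one-sided derivatives, and the vectors $g'_\pm\bu+\bv$ are the one-sided tangents of the sphere $r=e^{g(\theta)}$. By convexity $g'_+\le g'_-$, with equality outside a countable set.

\sect{2. Systems without real dominance}

\subsect{2.1. Leading directions}

With the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$, define
$$
a(\theta)=\sup_{A\in\cC,\ q_A(\theta)>0}\frac{p_A(\theta)}{q_A(\theta)},\qquad
b(\theta)=\inf_{A\in\cC,\ q_A(\theta)<0}\frac{p_A(\theta)}{q_A(\theta)} .
$$
These functions are $\pi$-periodic and semicontinuous, hence measurable. The ratio $p_A/q_A$ is the cotangent of the angle from $\bu$ to $A\bu$. Thus $a\bu+\bv$ and $-(b\bu+\bv)$, when finite, are the most outward directions of counterclockwise and clockwise motion. They are the {\em left} and {\em right leading directions}. A left (right) {\em leading trajectory} is one whose velocity has this direction almost everywhere. It runs along a curve $d\ln r/d\theta=a$ (respectively, $b$).

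\begin{lemma}\label{l.slope}
The profile of a Barabanov norm satisfies $a\le g'_+\le g'_-\le b$ everywhere. Conversely, an absolutely continuous $\pi$-periodic function~$g$ with $a\le g'\le b$ almost everywhere is the profile of a Lyapunov function.
\end{lemma}
\begin{pf}
Along $e^{tA}\bx$, the right derivative of $\ln r-g(\theta)$ is $p_A-g'_+q_A$ if $q_A>0$, and $p_A-g'_-q_A$ if $q_A<0$. It is nonpositive, which gives the first claim.

For the converse, by~(C) it suffices to consider the trajectories $e^{tA}\bx$ with $A\in\cC$. If $q_A=0$ at the initial point, then $\bx$ is an eigenvector, and its eigenvalue is nonpositive because $\sigma=0$. Otherwise $\theta(t)$ is smooth and $\dot\theta$ never vanishes. Then $\ln r-g(\theta)$ is locally absolutely continuous in~$t$, with derivative $p_A-g'q_A\le0$ almost everywhere.
\end{pf}

In particular, the real numbers $c$ such that $p_A\le cq_A$ for all~$A$ form a nonempty interval with ends $a$ and~$b$. This condition is linear in~$A$, so $a$ and $b$ may be computed from $\cA$ instead of~$\cC$.

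\subsect{2.2. Complex dominance}

\begin{prop}\label{p.complex}
If $A\in\cC$ has complex dominance, then the Barabanov norm is unique and quadratic, and $S$ is a leading trajectory of the form $e^{tA}\bx$. If there is no such matrix, then there is $\delta>0$ with $\tr A\le-\delta$ for all $A\in\cC$.
\end{prop}
\begin{pf}
In the first case $e^{tA}\bx$ runs periodically over an ellipse. A Barabanov norm does not increase along it and is therefore constant on it. If, say, $q_A>0$, then $g'=p_A/q_A\le a\le g'$, so this trajectory is leading.

In the second case, let $A\in\cA$ and $\tr A\ge0$. Both eigenvalues have nonpositive real parts, so they lie on the imaginary axis, and hence vanish. By~(B) the function $e^{tA}=I+tA$ is bounded, so $A=0$, which is excluded. Thus the trace is negative on~$\cA$, and the claim follows by compactness and linearity.
\end{pf}

\subsect{2.3. Extremal trajectories away from the kernels}

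Consider the closed $\pi$-periodic set
$$
K\ =\ \{\theta\in\re:\ A\bu(\theta)=0\ \text{ for some }A\in\cC\}.
$$
The components of $\re\setminus K$ are called {\em gaps}; if $K=\emptyset$, the only gap is~$\re$. Without complex dominance we have $0\notin\cC$, so $K\ne\emptyset$ is then equivalent to real dominance.

\begin{lemma}\label{l.gap}
On every gap $(\alpha,\beta)$ we have $a<b$. Let $g$ be the profile of a Barabanov norm. An extremal trajectory starting at an angle $\theta_0\in(\alpha,\beta)$ sweeps monotonically either $(\theta_0,\beta)$, and then $g'=a$ everywhere on this interval, or $(\alpha,\theta_0)$, and then $g'=b$ everywhere on it. Consequently, for some $\xi\in[\alpha,\beta]$,
\begin{equation}\label{eq.gap}
g'=b\ \text{ on }(\alpha,\xi),\qquad g'=a\ \text{ on }(\xi,\beta).
\end{equation}
\end{lemma}
\begin{pf}
Let $\theta\notin K$. No matrix of $\cC$ has a positive eigenvalue, so the compact convex set $\cC\bu$ misses the ray $\{s\bu: s\ge0\}$. Hence some linear functional~$\lambda$ is negative on~$\cC\bu$ and nonnegative at~$\bu$. After a small perturbation and a scaling, $\lambda(\bu)=1$. For $c=-\lambda(\bv)$ we get $p_A<cq_A$ for all $A\in\cC$. By compactness the same holds for all nearby~$c$, and so $a<b$.

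Let $\bx(t)\in S$ be extremal. Near the point of $S$ with angle $\theta\notin K$, the above functional decreases along trajectories at a rate bounded away from zero. So $\bx(t)$ is locally injective there, and it cannot converge to that point. A point of $S$ is determined by its angle. Therefore $\theta(t)$ is strictly monotone as long as it stays in the gap, and it tends to an end of the gap.

Suppose that $\theta(t)$ increases, and fix $t>0$ before it leaves the gap. Then
$$
\frac{\bx(t)-\bx(t-h)}{h}\ =\ \Bigl(\frac1h\int_{t-h}^tA(\tau)\,d\tau\Bigr)\bx(t)+O(h),\qquad h\to+0 .
$$
The averages belong to~$\cC$. Along a subsequence, the quotient thus tends to a vector $A\bx(t)\ne0$ with $A\in\cC$. As a limit of incoming chords, this vector is a positive multiple of $g'_-\bu+\bv$. Hence $q_A>0$ and $g'_-=p_A/q_A\le a$. Lemma~\ref{l.slope} gives $g'_+=g'_-=a$ at $\theta(t)$. If $\theta(t)$ decreases, the same argument gives $q_A<0$ and $g'_+=p_A/q_A\ge b$, so $g'=b$.

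Finally, \eqref{eq.gap} holds with $\xi$ the infimum of those $\theta_0\in(\alpha,\beta)$ for which $g'=a$ on $(\theta_0,\beta)$, or with $\xi=\beta$ if there are none.
\end{pf}

\begin{theorem}\label{th.periodic}
Without real dominance, the Barabanov norm is unique and is $C^1$ away from the origin, and $S$ is a periodic leading trajectory. If there is no complex dominance either, then all extremal trajectories on~$S$ go round it in the same sense, and the opposite leading direction, wherever it exists, points strictly inside~$S$. In this case $S$ is, up to scaling, the only closed curve traced by a leading trajectory.
\end{theorem}
\begin{pf}
By Proposition~\ref{p.complex} we may assume that there is no complex dominance. Then $K=\emptyset$, and Lemma~\ref{l.gap} applies to the gap~$\re$. Since $g,a,b$ are periodic and $a<b$, the point $\xi$ cannot be finite. So $g'\equiv a$ or $g'\equiv b$; say, $g'\equiv a$. The norm is convex and differentiable away from the origin, hence it is $C^1$ there.

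By the same lemma, every extremal trajectory on $S$ goes counterclockwise, is leading, and satisfies $\bx(T)=-\bx(0)$ for some $T>0$. Repeating its switching law with period~$T$, we get a $2T$-periodic trajectory that traces~$S$. Every Barabanov norm is constant along it, which proves uniqueness. The vector $-(b\bu+\bv)$ has the negative scalar product $a-b$ with the outer normal $\bu-a\bv$. Finally, a right leading trajectory that makes a half-turn is contracted by the factor $\exp(-\int_0^\pi b)<\exp(-\int_0^\pi a)=1$.
\end{pf}

\begin{remark}{\em
In~\cite{PM} the velocity of a leading trajectory is the longest vector $A\bx$, $A\in\cA$, of the leading direction. This only changes the time parameter on~$S$. Indeed, if $g'\equiv a$, the corresponding angular speed $\max\{q_A: A\in\cA,\ p_A=aq_A\}$ is upper semicontinuous and bounded. It is also bounded away from zero: if $K=\emptyset$, then $a$ is bounded and $\|A\bu\|$ has a positive minimum, and under complex dominance this speed is at least that of the dominant matrix.}
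\end{remark}

\sect{3. Systems with real dominance}

In this section there is real but not complex dominance. Thus $K\ne\emptyset$ and $\tr A\le-\delta<0$ on~$\cC$. All dominant matrices have rank one, so their trajectories are straight and none of them traces~$S$.

\subsect{3.1. Auxiliary results}

\begin{lemma}\label{l.rank}
Let $F$ be a Lyapunov function. For every switching law there is a linear functional~$\ell$ such that $\lim_{t\to\infty}F(\bx(t))=|\ell(\bx(0))|$ for all trajectories of this law. In particular, $|\ell|\le F$.
\end{lemma}
\begin{pf}
The fundamental matrix $X(t)$ is bounded by~(B). Let $X$ be one of its limit points as $t\to\infty$. Liouville's formula gives $0<\det X(t)\le e^{-\delta t}$, so $\det X=0$. Write $X\bx=\ell(\bx)\bz$ with $F(\bz)=1$. The monotone function $F(X(t)\bx)$ tends to $F(X\bx)=|\ell(\bx)|$.
\end{pf}

For each $\theta\in K$, choose $A\in\cC$ with $A\bu(\theta)=0$. Its image is the eigenline of the eigenvalue $\tr A<0$. Let $\varphi(\theta)\in(0,\pi)$ be the angle from $\bu(\theta)$ to this line. Apply Lemma~\ref{l.rank} to a Barabanov norm~$f$ and the constant law~$A$. The functional $\ell$ vanishes on ${\rm Im}\,A$, and $|\ell|\le f$ with equality at~$\bu(\theta)$. So $S$ has a support line parallel to ${\rm Im}\,A$ at the angle~$\theta$. Therefore
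\begin{equation}\label{eq.K}
g'(\theta)=\cot\varphi(\theta)\quad\text{for all but countably many }\theta\in K .
\end{equation}
In particular, $\cot\varphi$ is locally integrable on $K$, and its integrals do not depend on the choices made.

\begin{prop}\label{p.extend}
For every Lyapunov function $F$ there is a Barabanov norm whose profile agrees with that of $F$ on~$K$.
\end{prop}
\begin{pf}
Put
$$
f(\bx)\ =\ \sup\ \lim_{t\to\infty}F(\bx(t)),
$$
the supremum being taken over all trajectories starting at~$\bx$. By Lemma~\ref{l.rank}, $f$ is a seminorm and $f\le F$. Constant trajectories show that $f=F$ at the points $\bu(\theta)$, $\theta\in K$. Trajectories can be concatenated, so $f$ does not increase along them. Hence the kernel of~$f$ is a common invariant subspace of~$\cA$. Since $f\not\equiv0$, irreducibility implies that $f$ is a norm.

The quantity $\lim_tF(\bx(t))=\inf_tF(\bx(t))$ is upper semicontinuous in the trajectory. By~(C) the supremum is attained on some trajectory~$\bar\bx$. Its tails give $f(\bar\bx(t))\ge f(\bar\bx(0))$ for all~$t$, so it is extremal.
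\end{pf}

\subsect{3.2. Classification and uniqueness}

Rotate the coordinates so that $0\in K$. Let $I_j=(\alpha_j,\beta_j)$ be the gaps contained in $[0,\pi]$, and put
$$
m_j=\int_{I_j}a,\qquad M_j=\int_{I_j}b,\qquad L=-\int_{K\cap[0,\pi]}\cot\varphi .
$$
By (B) and Lemma~\ref{l.slope}, $a$ is bounded above and $b$ is bounded below. So these integrals exist, and $-\infty\le m_j<M_j\le+\infty$ by Lemma~\ref{l.gap}. An absolutely summable sequence of real numbers $(s_j)$ is called {\em admissible} if
\begin{equation}\label{eq.adm}
m_j\le s_j\le M_j\ \text{ for all }j,\qquad \sum_js_j=L .
\end{equation}

\begin{theorem}\label{th.class}
The increments $s_j=g(\beta_j)-g(\alpha_j)$ define a bijection between the Barabanov norms, taken up to a factor, and the admissible sequences. The norm is recovered on $K\cap[0,\pi]$ by
\begin{equation}\label{eq.g}
g(\theta)\ =\ g(0)+\int_{K\cap[0,\theta]}\cot\varphi\ +\sum_{I_j\subset[0,\theta]}s_j ,
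\end{equation}
and on $I_j$ by~\eqref{eq.gap}, where $\xi\in[\alpha_j,\beta_j]$ is the unique solution, with both integrals finite, of
\begin{equation}\label{eq.xi}
\int_{\alpha_j}^{\xi}b\ +\int_{\xi}^{\beta_j}a\ =\ s_j .
\end{equation}
\end{theorem}
\begin{pf}
{\em From norms to sequences.} The profile $g$ of a Barabanov norm is Lipschitz, so $\sum|s_j|<\infty$, and $m_j\le s_j\le M_j$ by Lemma~\ref{l.slope}. Integrating $g'$ and using~\eqref{eq.K}, we get~\eqref{eq.g}. For $\theta=\pi$ it gives $\sum s_j=L$. Lemma~\ref{l.gap} provides a solution of~\eqref{eq.xi}. Two solutions $\xi<\xi'$ would give $\int_\xi^{\xi'}(b-a)=0$, which is impossible. Thus $(s_j)$ is admissible and determines $g$ up to an additive constant.
\smallskip

{\em From sequences to norms.} Let $(s_j)$ be admissible. Fix one Barabanov norm, with profile $g_0$ and increments~$s_j^0$. On $I_j$ define
$$
h=\min\{b-g_0',\,t\}\ \text{ if }s_j\ge s_j^0,\qquad
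h=\max\{a-g_0',\,-t\}\ \text{ if }s_j<s_j^0 .
$$
As $t$ runs over $[0,+\infty]$, the integral $\int_{I_j}h$ moves continuously from $0$ to $M_j-s_j^0$ in the first case and to $m_j-s_j^0$ in the second. Choose $t=t_j$ so that it equals $s_j-s_j^0$, and put $h=0$ on~$K$. Then
$$
\int_0^\pi|h|=\sum_j|s_j-s_j^0|<\infty,\qquad \int_0^\pi h=L-L=0 .
$$
So $G(\theta)=g_0(\theta)+\int_0^\theta h$ extends to an absolutely continuous $\pi$-periodic function. Its increments on the gaps are $s_j$, and $a\le G'\le b$ almost everywhere. By Lemma~\ref{l.slope} it is the profile of a Lyapunov function. Proposition~\ref{p.extend} gives a Barabanov norm whose profile equals $G$ on~$K$ and therefore has the increments~$s_j$.
\end{pf}

\begin{cor}\label{c.unique}
The Barabanov norm is unique if and only if $[0,\pi]$ contains at most one gap, or $L=\sum m_j$, or $L=\sum M_j$. Otherwise there are infinitely many pairwise non-proportional Barabanov norms.
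\end{cor}
\begin{pf}
An admissible sequence exists by~(B), and each of the three conditions determines it. If all three fail, then $s_i<M_i$ and $s_k>m_k$ for some $i,k$. We can take $i\ne k$, because there are at least two gaps and every index satisfies one of these two inequalities. Replacing $s_i,s_k$ by $s_i+\varepsilon,\ s_k-\varepsilon$ preserves admissibility for all small $\varepsilon>0$.
\end{pf}

\begin{remark}{\em
Absolute summability is no restriction: it follows from $m_j\le s_j\le M_j$. If $A\bu=0$, then $A\bv=(\tr A)(\bu\cot\varphi+\bv)$, so $|\cot\varphi|\le\|A\|/\delta$. Hence $2\eta\le\varphi\le\pi-2\eta$ on $K$ for some $\eta>0$. On a gap shorter than~$\eta$, the singular matrices at its left and right ends give, respectively, $b\le\cot\eta$ and $a\ge-\cot\eta$. So $|s_j|\le|I_j|\cot\eta$ for all but finitely many~$j$.}
\end{remark}

\sect{4. Every norm occurs}

\begin{theorem}\label{th.all}
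Every norm $f$ in $\re^d$, $d\ge2$, is Barabanov for an irreducible compact set of nonzero singular matrices with $\sigma=0$.
\end{theorem}
\begin{pf}
Consider all projections $\Pi\bx=\ell(\bx)\bz$, where $\ell$ is linear, $|\ell|\le f$ and $\ell(\bz)=f(\bz)=1$. The matrices $\Pi-I$ are nonzero and form a compact set~$\cA$. Every $A\in{\rm co}(\cA)$ equals $Q-I$ with $\|Q\|_f\le1$ in the operator norm, so $\|e^{tA}\|_f\le e^{-t}e^{t}=1$. Thus $f$ does not increase along trajectories. Each $\bz\in S$ has a support functional~$\ell$, so it lies in the kernel of a matrix of $\cA$ and is a constant trajectory. Hence $\sigma=0$ and $f$ is Barabanov.

Let $V$ be a proper nonzero subspace. Take $\by\in S\cap V$ and $\bz\in S\setminus V$ with $f(\by-\bz)<1$. For a projection as above onto $\re\bz$ we have $\ell(\by)>0$, so $(\Pi-I)\by\notin V$. Hence $\cA$ is irreducible.
\end{pf}

\sect{5. Examples and comparison}

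Theorem~\ref{th.class} and Corollary~\ref{c.unique} correspond to Theorems~5 and~6 of~\cite{PM}. There the kernel directions are divided into a set $D$ and ``reverse intervals''. By~\eqref{eq.K}, the increment of $g$ on a reverse interval is the integral of $\cot\varphi$, so we need not separate them. The gaps are divided in~\cite{PM} into a class~$P$ with two leading arcs and a class~$H$ with one. After this regrouping, \eqref{eq.g} and~\eqref{eq.adm} become the formulas of that paper. Its existence and uniqueness statement for given $s_j$ is obtained by fixing the increments on~$H$.

Our formulation differs in two details, explained by the first two examples. Let $J$ be the rotation by $\pi/2$ and $E={\rm diag}(0,1)$. In each example the Euclidean norm does not increase along trajectories and $-E\in\cC$, so $\sigma=0$.
\medskip

\textbf{Kernels must be taken from the convex hull.}
Let $\cA=\{J-E,\,-J-E\}$; such pairs are known from~\cite{BBM}. Both matrices have trace $-1$ and determinant~$1$, so neither is dominant. Their midpoint $-E$ is the only singular matrix of~$\cC$. Thus dominance in $\cC$ does not imply dominance in~$\cA$, contrary to~\cite[Theorem~4]{PM}. The set $D$, defined there through~$\cA$, has to be defined through~$\cC$.
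\medskip

\textbf{All gaps must be counted.}
Let $\cA=\{-E,\ E-I,\ J-2I\}$, a variant of the non-uniqueness example in~\cite{CGM}. Here $K=\frac\pi2\mathbb Z$. On $(0,\frac\pi2)$ we have $a=\max\{-2,-\cot\theta\}$ and $b=\tan\theta$, and the second gap is a rotated copy of the first. So $L=0$, $M_1=M_2=+\infty$, and $m_1=m_2=m$ is finite and negative. The Barabanov norms correspond to $s_1=-s_2\in[m,-m]$. The first gap carries one leading arc for $s_1=m$ and two for $s_1=0$. Hence the division into $P$ and $H$ depends on the norm, and the uniqueness criterion must involve all gaps, with infinite bounds allowed.
\medskip

\textbf{Both kinds of dominance may be present.}
For $\cA=\{J,-E\}$ the sphere is a circle traced by~$J$, although there is real dominance. This is why case~3) is stated for the systems not covered by case~2).

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Aubin, A. Cellina, {\em Differential Inclusions}, Springer, Berlin, 1984.

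\bibitem{BBM} M. Balde, U. Boscain, P. Mason, {\em A note on stability conditions for planar switched systems}, Internat. J. Control 82 (2009); arXiv:0809.3768.

\bibitem{B} N.\,E. Barabanov, {\em Absolute characteristic exponent of a class of linear nonstationary systems of differential equations}, Siberian Math. J. 29 (1988), 521--530.

\bibitem{BM} J. Bochi, I.\,D. Morris, {\em A Poincar\'e--Bendixson theorem for Bebutov shifts and applications to switched systems}, arXiv:2601.05863.

\bibitem{CGM} Y. Chitour, M. Gaye, P. Mason, {\em Geometric and asymptotic properties associated with linear switched systems}, J. Differential Equations 259 (2015); arXiv:1409.4524.

\bibitem{FS} A. Fathi, A. Siconolfi, {\em PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem{F} A.\,F. Filippov, {\em Stability conditions of homogeneous systems with arbitrary switches of the operating modes}, Autom. Remote Control 41:8 (1981), 1078--1085.

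\bibitem{Mo1} I.\,D. Morris, {\em Criteria for the stability of the finiteness property and for the uniqueness of Barabanov norms}, Linear Algebra Appl. 433 (2010), 1301--1311.

\bibitem{Mo2} I.\,D. Morris, {\em An irreducible linear switching system whose unique Barabanov norm is not strictly convex}, arXiv:2301.09942.

\bibitem{Mu} A.\,M. Musaeva, {\em Construction of invariant Lyapunov norms for planar switching systems}, Sb. Math. 214:9 (2023), 1212--1240.

\bibitem{PM} V.\,Yu. Protasov, A. Musaeva, {\em Second-order linear switching systems with arbitrary control sets: stability and invariant norms}, arXiv:2407.07861. Theorem numbers refer to the arXiv text.

\bibitem{W} F. Wirth, {\em The generalized spectral radius and extremal norms}, Linear Algebra Appl. 342 (2002), 17--40.

\end{thebibliography}

\end{document}
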